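\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Quantization of five-dimensional Chern--Simons theory]{On the anomalies and quantization of five-dimensional Chern--Simons theory}
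\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Topological-holomorphic field theories on flat space with at least two topological directions have no anomalies. With one topological direction, anomalies are possible at even loop orders, and Chern--Simons theory on $\R\times\C^2$ was expected to have one at two loops. We determine, to all orders, the reductive gauge algebras for which this theory exists. It admits a quantization if and only if the dimension of the center is at least the number of simple ideals not of type $A$. Thus the $\lie{sl}_N$ theory exists, the theory of every other simple Lie algebra is anomalous, and one abelian field removes the anomaly to all orders by a Green--Schwarz mechanism. We also prove that the twist of nine-dimensional supersymmetric Yang--Mills theory has a two-loop anomaly for every simple gauge algebra not of type $A$.
\end{abstract}
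\maketitle

\section{Introduction}

A topological-holomorphic field theory on $\R^{d'}\times\C^d$ is topological in the real directions and holomorphic in the complex ones. Wang and Williams proved that all such theories are ultraviolet finite, and that they can all be quantized when $d'\geq2$ \cite{WW}; see also \cite{GRW,GKW,BG}. When $d'=1$ their argument removes only the anomalies of odd loop order.

The central example with $d'=1$ is five-dimensional Chern--Simons theory. It is the case $d=2$ of the action
\begin{equation}\label{eq:action}
S(A)=\int_{\R\times\C^d}\dd^dz\,\Big(\tfrac12\la A,\dd A\ra+\tfrac16\la A,[A,A]\ra\Big),\qquad d\text{ even}.
\end{equation}
For $\lie{gl}_N$ it has a non-commutative deformation, which Costello proposed as a description of $M$-theory in the $\Omega$-background \cite{CosM}. Wang and Williams expected the theory \eqref{eq:action} on $\R\times\C^2$ to have a two-loop anomaly \cite[\S1]{WW}.

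Our main result decides, for every reductive gauge algebra, whether the quantum theory exists. Quantization is meant in the sense of \cite{CosBook,CG}, with arbitrary local counterterms and no symmetry assumptions.

\begin{thm}\label{thm:main}
Let $\lie g$ be a complex reductive Lie algebra with a non-degenerate invariant symmetric form. Let $\lie z$ be its center, and let $m$ be the number of its simple ideals which are not of type $A$. For Chern--Simons theory on $\R\times\C^2$ with gauge algebra $\lie g$, the following are equivalent:
\begin{enumerate}
\item it admits a quantization to all orders in $\hbar$;
\item it admits a quantization modulo $\hbar^3$;
\item $\dim\lie z\geq m$.
\end{enumerate}
\end{thm}

When these conditions hold, \cite{CG} gives a factorization algebra of quantum observables on $\R\times\C^2$. The theorem confirms the expectation of Wang and Williams for every simple Lie algebra except $\lie{sl}_N$, for which the theory exists. It also produces a quantum theory with gauge algebra $\lie s\oplus\C$ for every simple $\lie s$, including the exceptional ones.

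We now describe how the cancellation works. For a simple Lie algebra $\lie s$, the sum of the two-loop anomaly integrals is cohomologous to a universal nonzero multiple of
\[
\theta(\lie s)\int\dd^2z\,\la\partial_1A,\partial_2A\ra^2 .
\]
The number $\theta(\lie s)$ is defined in \eqref{eq:theta} and is never zero. If $\lie s$ is simply laced, with roots of square length $2$, it is the order of the finite subgroup of $SL_2(\C)$ attached to $\lie s$ by the McKay correspondence. Add an abelian field $B$, which is classically decoupled, and consider the one-loop counterterm
\begin{equation}\label{eq:J1}
J_1=\int\dd^2z\,\Big(\tfrac a3\,\tau(A,\partial_1A,\partial_2A)+b\,B\la\partial_1A,\partial_2A\ra+\tfrac b3\,B\,\partial_1B\,\partial_2B\Big).
\end{equation}
For $\lie s=\lie{sl}_N$ we use the trace form and put $\tau(x_1,x_2,x_3)=\frac12\tr(x_1x_2x_3+x_1x_3x_2)$. For other types we put $a=0$.

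Let $I$ be the cubic term of \eqref{eq:action}. Call an interaction $I+\sum_{\ell\geq1}\hbar^\ell J_\ell$ \emph{covariant} if each $J_\ell$ is cubic, has constant coefficients and $2\ell$ holomorphic derivatives, and is invariant under $SL_2(\C)$ and the adjoint group.

\begin{thm}\label{thm:GS}
There is a universal constant $c\neq0$ with the following property. Let $\lie s$ be simple and suppose that
\begin{equation}\label{eq:conic}
b^2-\frac{a^2}{N}=c\,\theta(\lie s).
\end{equation}
Put $\lie g=\lie s\oplus\C$ if $b\neq0$, and $\lie g=\lie s$ if $b=0$. Then $I+\hbar J_1$ extends uniquely to a covariant solution of the quantum master equation for $\lie g$.

If $\lie g=\lie{sl}_N$, or if $\lie g=\lie s\oplus\C$ with $\lie s$ not of type $A$, there is exactly one covariant solution up to automorphisms of $\lie g$.
\end{thm}

The two-loop computation applies in every dimension.

\begin{thm}\label{thm:higher}
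Let $d\geq2$ be even, and let $\lie g$ be semisimple with a simple ideal not of type $A$. Then the theory \eqref{eq:action} has no quantization modulo $\hbar^3$.
\end{thm}

For $d=4$ this theory is the twist of nine-dimensional supersymmetric Yang--Mills theory \cite{ESW}. That twist is therefore anomalous at two loops, for example for $\lie e_8$ and $\lie{so}_{32}$. We do not settle type $A$ when $d\geq4$.

\begin{rmk}
We compare these results with earlier work.
\begin{enumerate}
\item Costello quantized the non-commutative $\lie{gl}_N$ theory in the regime where $\hbar$ is small compared with the non-commutativity parameter \cite{CosM}. That regime excludes the commutative theory, and the deformation is special to $\lie{gl}_N$. In Theorem \ref{thm:GS} the role of his parameter is played by $a\hbar$, where $a$ is arbitrary.
\item The use of stable Lie algebra cohomology to control counterterms follows Costello and Li \cite{CosM,CL}. The cancellation of a loop anomaly by tree-level exchange is due to Green and Schwarz \cite{GS}; see \cite{CL} for holomorphic theories. There the anomaly occurs at one loop. We treat small classical Lie algebras by interpolation in the rank, in the manner of Deligne; compare \cite{EKR}.
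\item Our analytic input is taken from \cite{WW}. The description of the anomaly by Laman graphs, with its consistency condition, also appears in \cite{BGKWY,GKW}. The purely topological factor in our two-loop integral is the theta graph integral of \cite{GKW,BHP,BH}.
\item Guay and Yang found that deformed double current algebras of type $A$ have a very large center for special parameters \cite{GY}. This resembles the decoupling of $B$ at $b=0$. We do not use any relation with these algebras.
\end{enumerate}
\end{rmk}

\subsection*{Conventions}
\begin{enumerate}
\item The Lie algebra $\lie g$ is always as in Theorem \ref{thm:main}. Its center and simple ideals are mutually orthogonal. We write $G$ for its adjoint group and $\lie t$ for a Cartan subalgebra.
\item The integer $d\geq2$ is even. Coordinates on $\R\times\C^d$ are $(q,z)$. We put $\partial_i=\partial/\partial z_i$, and write $\iota_i$ and $\iota_q$ for contraction with $\partial/\partial\bar z_i$ and $\partial/\partial q$.
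\item For vectors $p_k\in\C^2$ we put $p_{kl}=\det(p_k,p_l)$. The symbol $\sum_{\rm cyc}$ is a sum over cyclic permutations of the indices $1,2,3$. The Pl\"ucker relation reads $\sum_{\rm cyc}p_{12}p_{34}=0$.
\item Functionals are taken modulo constants, and we use the Koszul sign rule. The normalization of the BV pairing affects only the universal constants $c$ and $c_d$.
\end{enumerate}

\section{Batalin--Vilkovisky formalism with one topological direction}\label{sec:BV}

In this section we use the results of \cite{WW} to turn the quantum master equation into an equation for local functionals.

\subsection{Holomorphic Lagrangians}

The space of fields is
\[
\cE=\Omega^\bullet(\R)\,\widehat\otimes\,\Omega^{0,\bullet}(\C^d)\otimes\lie g[1].
\]
It carries the differential $Q=\dd_q+\bar\partial$, the gauge fixing operator $Q^*=-2\sum_i\partial_i\iota_i-\partial_q\iota_q$, and the Laplacian $\Delta=[Q,Q^*]$. The theory is $\Z$-graded for $d=2$ and $\Z/2$-graded otherwise.

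Let $\cO$ be the ring of holomorphic functions on $\C^d$, or on a polydisc when we work locally.

\begin{dfn}
A \emph{holomorphic Lagrangian} of degree $n$ is a finite sum of functionals
\[
\int\dd^dz\,F(z)\,\phi(\partial^{k_1}A,\dots,\partial^{k_n}A),
\]
where $F\in\cO$, the $k_j$ are multi-indices, and $\phi$ is an $n$-linear form on $\lie g$. We write $\cC^n$ for the space of these, and $\cC=\prod_{n\geq1}\cC^n$.
\end{dfn}

These functionals are killed by $Q$. An element of $\cC^n$ is even when $n$ is odd, and has cohomological degree $n-3$ when $d=2$.

Since $A$ is odd, $K\in\cC^n$ is the same as an alternating polydifferential operator $(\lie g\otimes\cO)^n\to\cO$, taken modulo total derivatives. It has a unique representative of the form $\la\mu_K(X_1,\dots,X_{n-1}),X_n\ra$. The BV bracket $\{K,K'\}$ is obtained by pairing $\mu_K$ with $\mu_{K'}$ and antisymmetrizing. We fix signs so that for cubic $K$
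\begin{equation}\label{eq:bracket}
\tfrac12\{K,K\}(X_1,\dots,X_4)=\sum_{\rm cyc}\la\mu_K(X_1,X_2),\mu_K(X_3,X_4)\ra .
\end{equation}
The operator $\mu_I$ is the Lie bracket, and $\delta=\{I,-\}$ is the Chevalley--Eilenberg differential up to sign. In particular, \emph{every $\delta$-exact Lagrangian vanishes on $\lie t$-valued fields}.

A Lagrangian with constant coefficients is determined by its \emph{symbol}. This is its value on $X_k=x_ke^{p_k\cdot z}$, where $x_k\in\lie g$ and $\sum_kp_k=0$.

\subsection{Feynman graph integrals}

The propagator in Schwinger space is the kernel of the operator-valued form $\cP_t=(1-\dd t\,Q^*)e^{-t\Delta}$. By \cite[\S3.1]{WW} it is the Casimir tensor of $\lie g$ times
\begin{equation}\label{eq:prop}
P_t=\pi^{-d-\frac12}e^{-z\cdot u-v^2}\,\dd^du\,\dd v,\qquad u=\frac{\bar z}{2t},\quad v=\frac q{2\sqrt t},
\end{equation}
where $(q,z)$ is the difference of the two endpoints.

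Let $\Gamma$ be a connected graph with vertex set $\Gamma_0$ and edge set $\Gamma_1$; external legs are not counted as edges. Let $\Phi$ be a compactly supported form on $(\R\times\C^d)^{\Gamma_0}$. We obtain a form in the Schwinger parameters
\[
\omega_\Gamma(\Phi)=\int_{(\R\times\C^d)^{\Gamma_0}}\prod_{e\in\Gamma_1}P_{t_e}\wedge\Phi ,
\]
where the propagators are allowed to carry holomorphic derivatives.

We call $\Gamma$ a \emph{Laman graph} if every connected subgraph with $\ell$ loops and at least one edge has at least $d\ell+2$ vertices, with equality for $\Gamma$ itself. This is the definition of \cite{WW} for $d'=1$.

\begin{thm}[{Wang--Williams \cite[\S\S3.2, 3.3]{WW}}]\label{thm:WW}\leavevmode
\begin{enumerate}
\item The form $\omega_\Gamma(\Phi)$ vanishes if $\Gamma$ has a self-loop. In the variables $\sqrt{t_e}$ it extends smoothly to the iterated real blow-up of $[0,\sqrt L]^{\Gamma_1}$ along the coordinate subspaces.
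\item The anomaly integral
\[
O_\Gamma(\Phi)=\lim_{\rho\to0}\int_{\sum t_e=\rho}\omega_\Gamma(\Phi)
\]
is obtained by applying a holomorphic differential operator with constant coefficients to $\Phi$ and integrating over the diagonal. It vanishes unless $\Gamma$ is a Laman graph with an even number of loops.
\item The boundary face on which a subgraph $\Gamma'$ shrinks contributes zero if $\Gamma'$ is disconnected. Otherwise it contributes the Feynman graph integral of $\Gamma/\Gamma'$, with $O_{\Gamma'}$ placed at the new vertex.
\end{enumerate}
\end{thm}

These statements are local. As noted in \cite[\S2.3]{WW}, no support condition on the interaction is needed if one uses the cut-off heat kernels of \cite{CosBook}.

Let $J\in I+\hbar\cC[[\hbar]]$ be even. Part (1) shows that the Feynman expansion with vertices $J$ and Schwinger parameters in $[0,L]$ exists. We call it $J[L]$. It satisfies the renormalization group equation, and so it is a quantization of $I$ as soon as it satisfies the quantum master equation.

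On a Laman graph, the product of the propagators already has top degree in the relative variables $\bar z,q$ and the variables of the simplex $\sum t_e=\rho$. So, by part (2), placing holomorphic Lagrangians at the vertices gives another holomorphic Lagrangian. Writing $\ell(\Gamma)$ for the number of loops, we define the \emph{anomaly}
\begin{equation}\label{eq:anomaly}
\cA(J)=\sum_{\Gamma\text{ Laman}}\frac{\hbar^{\ell(\Gamma)}}{|\Aut\Gamma|}\,O_\Gamma(J)=\tfrac12\{J,J\}+\hbar^2\Theta+O(\hbar^3).
\end{equation}
The signs are those given by the Feynman rules and Stokes' theorem. The first term comes from the graph with one edge. The term $\Theta$ comes from the two-loop graphs with $I$ at every vertex. We write $\cA(J)=\sum_\ell\hbar^\ell\cA_\ell$.

\begin{lem}\label{lem:cov}
The operation $O_\Gamma$ is $G\times SL_d(\C)$-equivariant on Lagrangians with constant coefficients. It raises the total number of derivatives by $d\,\ell(\Gamma)$.
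\end{lem}

\begin{proof}
The Casimir tensor is $G$-invariant. An element $g\in U(d)$ multiplies $\dd^dz$ by $\det g$ and $P_t$ by $(\det g)^{-1}$. Invariance under $SU(d)$ gives the first claim. The central circle shows that the number of derivatives rises by $d(|\Gamma_1|-|\Gamma_0|+1)$.
\end{proof}

\subsection{The quantum master equation}

\begin{prop}\label{prop:QME}\leavevmode
\begin{enumerate}
\item The family $J[L]$ satisfies the quantum master equation modulo $\hbar^\ell$ if and only if $\cA(J)\equiv0$ modulo $\hbar^\ell$. In this case $\cA_\ell$ is the obstruction cocycle at order $\hbar^\ell$.
\item If $\cA(J)\equiv0$ modulo $\hbar^\ell$, then
\begin{equation}\label{eq:WZ}
\delta\cA_\ell=0,\qquad\delta\cA_{\ell+1}+\{J_1,\cA_\ell\}=0 .
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Let $K_J[L]$ be the derivative of $J\mapsto J[L]$ in the direction $K$. It is a sum over connected graphs with one marked vertex labelled by $K$. Give $\hbar$ degree two and the fields degree one. Then $K_J[L]$ and $K$ have the same lowest term, so $K\mapsto K_J[L]$ is injective.

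We apply Stokes' theorem on the compactified Schwinger space of each graph, as in \cite[\S3.3]{WW}. The interior gives $QJ[L]$. The faces $t_e=L$ give the scale $L$ bracket and BV Laplacian. By Theorem \ref{thm:WW}(3), the other faces give the graphs with one marked vertex labelled by $\cA(J)$. Thus
\begin{equation}\label{eq:Stokes}
QJ[L]+\tfrac12\{J[L],J[L]\}_L+\hbar\triangle_LJ[L]=\cA(J)_J[L].
\end{equation}
This proves (1).

The left side of \eqref{eq:Stokes} is always killed by the operator $Q+\{J[L],-\}_L+\hbar\triangle_L$. Put $K=\cA(J)$ and differentiate \eqref{eq:Stokes} with respect to $J$ in the odd direction $K$. On the left we obtain this operator applied to $K_J[L]$, which is zero. On the right there are two terms. One is the second derivative of $J\mapsto J[L]$ evaluated on $(K,K)$, which vanishes because $K$ is odd. The other is $(d\cA_J(K))_J[L]$. Hence $d\cA_J(K)=0$.

One-loop anomaly integrals vanish, so up to an overall sign $d\cA_J=\delta+\hbar\{J_1,-\}+O(\hbar^2)$. This gives (2).
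\end{proof}

The next lemma shows that other counterterms cannot help at two loops.

\begin{lem}\label{lem:arbitrary}
Suppose that \eqref{eq:action} has a quantization modulo $\hbar^3$. Then there are even holomorphic Lagrangians $J_1,J_2$ on a polydisc, with $J_1$ invariant under $G$, such that
\[
\delta J_2+\tfrac12\{J_1,J_1\}+\Theta=0 .
\]
They are cubic if $d=2$.
\end{lem}

\begin{proof}
Restrict the theory to the product of an interval and a polydisc. Shrinking this set when necessary, we may assume that the local functionals which occur have finite order in each polynomial degree.

We first show that $(\cC,\delta)\to(\cO_{loc}(\cE),Q+\{I,-\})$ is a quasi-isomorphism. An $n$-linear local functional is the same as a polydifferential operator $\cE^{n-1}\to\cE$. With the differential $Q$, these operators form the tensor product of $\cE$ with $n-1$ copies of the Koszul complex
\[
\lie g^*\otimes\C[\partial_z,\partial_{\bar z},\partial_q]\otimes\Lambda[\iota_1,\dots,\iota_d,\iota_q].
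\]
This complex has cohomology $\lie g^*\otimes\C[\partial_z]$. By the Poincar\'e and Dolbeault lemmas, $\cE$ has cohomology $\lie g\otimes\cO$. Taking $S_n$-invariants, we see that the $Q$-cohomology in polynomial degree $n$ is $\cC^n$. The filtration by polynomial degree is complete, so the claim follows.

We now use obstruction theory \cite[Ch.~5, \S11]{CosBook}. Any two quantizations modulo $\hbar^2$ differ by a local cocycle of degree zero, and cohomologous cocycles give homotopic quantizations. The obstruction class at order $\hbar^2$ depends only on the homotopy class. So the given quantization is homotopic modulo $\hbar^2$ to $(I+\hbar J_1)[L]$ for some $\delta$-closed $J_1\in\cC$.

By Cartan's formula $\lie g$ acts trivially on $H^\bullet(\cC,\delta)$. Each $\cC^n$ is a semisimple $G$-module, so we may take $J_1$ invariant. By Proposition \ref{prop:QME} the obstruction is $\frac12\{J_1,J_1\}+\Theta$. It is exact in $\cO_{loc}(\cE)$, and hence in $\cC$.
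\end{proof}

\section{Two-loop Feynman graph integrals on $\R\times\C^d$}\label{sec:twoloop}

In this section we compute $\Theta$ on $\lie t$-valued fields and prove the non-existence results. There are three steps.
\begin{enumerate}
\item We sum over the positions of the external legs. This leaves a single theta graph with a modified propagator.
\item For a linear $\lie t$-valued field the modification is a shift of $\dd u$ in \eqref{eq:prop}, and the integral becomes elementary.
\item Outside type $A$ we find a plane in $\lie t$ on which counterterms act only through the center of $\lie g$.
\end{enumerate}

\subsection{Summing over external legs}

\begin{lem}
Every graph contributing to $\Theta$ is a theta graph with $2d$ additional vertices on its three strands. Each additional vertex carries one external leg.
\end{lem}

\begin{proof}
A two-loop Laman graph has $2d+2$ vertices. It has no univalent vertex, since removing one would leave a two-loop subgraph with $2d+1$ vertices. It has no two disjoint cycles, since these would need $2d+4$ vertices. All vertices are at most trivalent because $I$ is cubic. So the graph is a subdivided theta graph.
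\end{proof}

Graphs that are not Laman contribute zero, so we may sum over all subdivisions with $2d$ additional vertices.

Write $\Theta=\int\dd^dz\,\vartheta(A)$, where the density $\vartheta$ is obtained by holding one of the two branch vertices fixed. It is a polynomial of degree $2d$ in the holomorphic derivatives of $A$. It has constant coefficients and, as in Lemma \ref{lem:cov}, $2d$ derivatives in total. It is therefore determined by its value at the origin on fields $A$ which are polynomials in $z$. Their coefficients are taken in $\lie g$ tensored with the odd part of an auxiliary Grassmann algebra.

Such fields may be inserted without a cutoff. Indeed, at each interior point of the simplex the integrand is a Gaussian which concentrates at the origin as $\rho\to0$. By rotation invariance, only the part of the product of the legs which is homogeneous of degree $2d$ in $z$ contributes. This contribution is invariant under $(q,z,t)\mapsto(\lambda q,\lambda z,\lambda^2t)$, so we may put $\rho=1$. The integral over the simplex converges absolutely by Theorem \ref{thm:WW}(1).

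Let $\mathsf a=\ad A$. A strand with $k$ legs contributes the kernel of $\cP_{t_0}\mathsf a\,\cP_{t_1}\cdots\mathsf a\,\cP_{t_k}$. We integrate it along the fibers of $T=t_0+\dots+t_k$, one leg at a time.

For an even operator-valued form $\cG_t$, let $(\mathsf L\cG)_T$ be the integral of $\cP_s\,\mathsf a\,\cG_{T-s}$ over $0\leq s\leq T$, with $\dd s$ moved to the left. Adding one leg and one edge to a strand acts by $\pm\mathsf L$. This operation is even, so the sign depends neither on the strand nor on the rest of the graph. Every graph has $2d$ legs, and the sign drops out.

\begin{lem}\label{lem:Duhamel}
As a formal series in $A$,
\[
\sum_{k\geq0}(\mathsf L^k\cP)_T=(1-\dd T\,Q^*)\exp\big(-T(\Delta+[Q^*,\mathsf a])\big)=:\cP^A_T .
\]
\end{lem}

\begin{proof}
Suppose that $\cG_t=(1-\dd t\,Q^*)\cG_0(t)$. The operators $\mathsf a$ and $Q^*$ are odd, and $(Q^*)^2=0$. So the coefficient of $\dd s$ in $(1-\dd s\,Q^*)\,\mathsf a\,(1-(\dd T-\dd s)Q^*)$ is
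\[
-Q^*\mathsf a-\mathsf aQ^*+\dd T\,Q^*\mathsf aQ^*=-(1-\dd T\,Q^*)[Q^*,\mathsf a].
\]
Since $Q^*$ commutes with $\Delta$, we obtain
\[
(\mathsf L\cG)_T=-(1-\dd T\,Q^*)\int_0^Te^{-s\Delta}[Q^*,\mathsf a]\,\cG_0(T-s)\,\dd s .
\]
Iterating from $\cG_0=e^{-t\Delta}$ gives the Duhamel series of the exponential.
\end{proof}

The fibers have dimension $2d$ for every graph. So the boundary orientation of $\{\sum t_e=1\}$ induces the same orientation of $\{T_1+T_2+T_3=1\}$ in every case. It follows that $12\,\vartheta(A)(0)$ is, up to a fixed sign, the part of degree $2d$ in $A$ of the theta graph integral with $\cP^A$ on its three edges. The integration is over $T_1+T_2+T_3=1$ and over the position $(q,z)$ of the second branch vertex.

\subsection{The anomaly integral}

Choose root vectors with $\la e_\alpha,e_{-\alpha}\ra=1$. For linearly independent roots $\alpha,\beta$ put
\[
N_{\alpha\beta}^2=-\la[e_\alpha,e_\beta],[e_{-\alpha},e_{-\beta}]\ra=\tfrac12\,j(i+1)\la\alpha,\alpha\ra,
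\]
where $\beta-i\alpha,\dots,\beta+j\alpha$ is the $\alpha$-string through $\beta$. Sums over $\alpha,\beta$ run over such pairs.

\begin{thm}\label{thm:twoloop}
There is a constant $c_d\neq0$, depending only on $d$, such that on $\lie t$-valued fields
\[
\Theta=c_d\sum_{\alpha,\beta}N_{\alpha\beta}^2\int\dd^dz\,\prod_{i=1}^d\alpha(\partial_iA)\,\beta(\partial_iA).
\]
\end{thm}

\begin{proof}
We have $[Q^*,\mathsf a]=2\sum_i\ad(\partial_iA)\,\iota_i$. By Lemma \ref{lem:Duhamel}, $\vartheta$ contains no undifferentiated field. It has $2d$ fields and $2d$ derivatives, so it is a polynomial in the first derivatives. It therefore suffices to take $A=\sum_iz_i\xi_i$ with $\xi_i$ odd and $\lie t$-valued.

On the weight space of $\lie g$ of weight $\lambda$, the operator $[Q^*,\mathsf a]$ is now the even derivation $2\sum_i\lambda(\xi_i)\iota_i$. It commutes with $\Delta$ and $Q^*$, and $\iota_i\,\dd u_j=\delta_{ij}/2T$. So the kernel of $\cP^A_T$ on this weight space is
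\[
\pi^{-d-\frac12}e^{-z\cdot u-v^2}\prod_{i=1}^d\big(\dd u_i-\lambda(\xi_i)\big)\,\dd v .
\]

Let the three strands carry weights $\lambda_1,\lambda_2,\lambda_3$, and put $u^e=\bar z/2T_e$ and $v^e=q/2\sqrt{T_e}$. The branch vertices force $\lambda_1+\lambda_2+\lambda_3=0$. With $w=u^1+u^2+u^3$, we get for each $i$
\[
\prod_{e=1}^3\big(\dd u_i^e-\lambda_e(\xi_i)\big)=\big(\dd u^1_i-\lambda_1(\xi_i)\big)\big(\dd u^2_i-\lambda_2(\xi_i)\big)\,\dd w_i .
\]
Up to a universal nonzero factor, the part of the integrand of degree $2d$ in $\xi$ is therefore
\[
\prod_{i=1}^d\lambda_1(\xi_i)\lambda_2(\xi_i)\ \cdot\ e^{-z\cdot w}\,\dd^dz\,\dd^dw\ \cdot\ \pi^{-3/2}e^{-\sum_e(v^e)^2}\dd v^1\dd v^2\dd v^3 .
\]

For fixed $T$ the vector $w$ is a positive multiple of $\bar z$. So the middle factor integrates over $\C^d$ to $\pm(2\pi i)^d$.

The map $(T,q)\mapsto(v^1,v^2,v^3)$ sends $\{q>0\}$ and $\{q<0\}$ diffeomorphically onto the positive and negative open octants of $\R^3$. Its Jacobian is $q^2$ times a function of $T$, so the two octants contribute with the same sign. Thus the last factor integrates to $\pm\frac14$.

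The first factor vanishes unless $\lambda_1,\lambda_2$ are linearly independent roots $\alpha,\beta$. In that case the two branch vertices contribute $-N_{\alpha\beta}^2$.
\end{proof}

Write $(\alpha\wedge\beta)(x,y)=\alpha(x)\beta(y)-\alpha(y)\beta(x)$. Let $\lie s$ be simple of rank $r\geq2$. The second exterior power of its Cartan subalgebra is irreducible under the Weyl group \cite[Ch.~V, \S2, Ex.~3]{Bou}. So there is a number $\theta(\lie s)$ such that
\begin{equation}\label{eq:theta}
\sum_{\alpha,\beta}N_{\alpha\beta}^2\,(\alpha\wedge\beta)(x,y)^2=12\,\theta(\lie s)\big(\la x,x\ra\la y,y\ra-\la x,y\ra^2\big)
\end{equation}
for all $x,y$ in the Cartan subalgebra. Taking traces gives $12\binom r2\theta(\lie s)=\sum N_{\alpha\beta}^2|\alpha\wedge\beta|^2$. This is positive for the Killing form, and hence nonzero for every non-degenerate invariant form.

Suppose that $\lie s$ is simply laced, with roots of square length $2$ and Coxeter number $h$. There are $rh$ roots $\alpha$, and for each of them there are $2h-4$ roots $\beta$ with $\la\alpha,\beta\ra=-1$ \cite[Ch.~VI, \S1.11]{Bou}. These pairs have $N^2_{\alpha\beta}=1$ and $|\alpha\wedge\beta|^2=3$. So $\theta=h(h-2)/(r-1)$, which gives the orders of the McKay groups:
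\[
\begin{array}{c|ccccc}
\lie s&\lie{sl}_N&\lie{so}_{2r}&\lie e_6&\lie e_7&\lie e_8\\\hline
\theta&N&4(r-2)&24&48&120
\end{array}
\]
We extend this by setting $\theta(\lie{sl}_2)=2$.

For $d=2$, let $\Omega_{\lie s}$ be the quartic Lagrangian on $\lie s$ with symbol
\[
\sum_{\rm cyc}\la x_1,x_2\ra\la x_3,x_4\ra\,p_{12}p_{34}.
\]
It is a nonzero multiple of $\int\dd^2z\,\la\partial_1A,\partial_2A\ra^2$. If $x_1=x_2$ and $x_3=x_4$ form an orthonormal pair, the symbol is $p_{12}p_{34}\neq0$. So $\Omega_{\lie s}$ does not vanish on the Cartan subalgebra when $r\geq2$.

\begin{cor}\label{cor:d2}
For $d=2$ there is a universal constant $c\neq0$ such that $\Theta=-c\sum_{\lie s}\theta(\lie s)\,\Omega_{\lie s}$ on $\lie t$-valued fields. The sum is over the simple ideals of $\lie g$.
\end{cor}

\begin{proof}
Put $\gamma_{kl}=(\alpha\wedge\beta)(x_k,x_l)$. Up to a fixed sign, the symbol of the integral in Theorem \ref{thm:twoloop} is the determinant of the four vectors $(\alpha(x_k),\beta(x_k))\otimes p_k$. This determinant is $\pm(\gamma_{13}\gamma_{24}\,p_{12}p_{34}-\gamma_{12}\gamma_{34}\,p_{13}p_{24})$.

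Multiply by $N^2_{\alpha\beta}$ and sum over the roots of $\lie s$, using the polarization of \eqref{eq:theta}. By the Pl\"ucker relation the result is $\pm12\,\theta(\lie s)\Omega_{\lie s}$. Ideals of rank one contribute zero to both sides.
\end{proof}

\subsection{Non-existence results}

\begin{proof}[Proof of Theorem \ref{thm:higher} and of $(2)\Rightarrow(3)$ in Theorem \ref{thm:main}]
Suppose that a quantization modulo $\hbar^3$ exists, and take $J_1$ as in Lemma \ref{lem:arbitrary}. Then
\begin{equation}\label{eq:ont}
\tfrac12\{J_1,J_1\}+\Theta=0\quad\text{on $\lie t$-valued fields.}
\end{equation}

Let $\lie s_1,\dots,\lie s_m$ be the simple ideals not of type $A$, and let $w_0$ be the longest element of the Weyl group. The involution $-w_0$ fixes at least two nodes of the Dynkin diagram of each $\lie s_j$. Indeed, it fixes $r-2$ nodes for $D_r$ with $r\geq5$ odd, two nodes for $E_6$, and all nodes otherwise. Let $\lie p_j\subset\lie s_j$ be the plane spanned by the fundamental coweights of two fixed nodes, and let $\lie p=\bigoplus_j\lie p_j$. Then $w_0$ acts on $\lie p$ by $-1$. The centralizer of $\lie p$ is a Levi subalgebra with center $\lie p\oplus\lie z$.

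Consider a value of $\mu_{J_1}$ on $\lie p$-valued arguments. By $G$-invariance it commutes with the centralizer of $\lie p$, so it lies in $(\lie p\oplus\lie z)\otimes\cO$. Since $J_1$ is even, the number of arguments is even, and so the value is fixed by $w_0$. Hence it lies in $\lie z\otimes\cO$.

Suppose first that $\lie z=0$ and $m\geq1$. Then $\{J_1,J_1\}$ vanishes on $\lie p$-valued fields. Let $x,y$ be the coweights spanning $\lie p_1$, and let $A=A'x+A''y$. By Theorem \ref{thm:twoloop},
\[
\Theta=c_d\Big(\sum_{\alpha,\beta}N_{\alpha\beta}^2\,(\alpha\wedge\beta)(x,y)^d\Big)\int\dd^dz\,\prod_{i=1}^d\partial_iA'\,\partial_iA''.
\]
Up to a common nonzero factor, the terms of the sum are non-negative, because $d$ is even. They are not all zero, by \eqref{eq:theta}. The integral has symbol $\pm\det(p_1,\dots,p_d)\det(p_{d+1},\dots,p_{2d})$, which does not vanish on $\sum p_k=0$. This contradicts \eqref{eq:ont} and proves Theorem \ref{thm:higher}.

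Now let $d=2$, with $\lie z$ arbitrary. Then $J_1$ is cubic. By $G$-invariance there are $\lie z$-valued bidifferential operators $\beta_j$ such that
\[
\mu_{J_1}(xF,yF')=\la x,y\ra\,\beta_j(F,F'),\qquad x\in\lie p_j,\ y\in\lie p .
\]
Take orthonormal vectors $x\in\lie p_i$ and $y\in\lie p_j$, where $i=j$ is allowed. Evaluate \eqref{eq:ont} on $(xz_1,xF,yz_1,yF')$. By \eqref{eq:bracket} and Corollary \ref{cor:d2},
\[
\la\beta_i(z_1,F),\beta_j(z_1,F')\ra\equiv c\,\theta(\lie s_j)\,\delta_{ij}\,\partial_2F\,\partial_2F'
\]
modulo total derivatives.

Define $D\colon\cO^m\to\lie z\otimes\cO$ by $D(F_1,\dots,F_m)=\sum_j\beta_j(z_1,F_j)$, and let $D^t$ be its formal transpose. The last identity says that
\[
D^tD=-c\operatorname{diag}\big(\theta(\lie s_1),\dots,\theta(\lie s_m)\big)\,\partial_2^2 .
\]
Germs of holomorphic differential operators form a Noetherian domain, which has a skew field of fractions. Over this skew field the right side has rank $m$, and the left side has rank at most $\dim\lie z$.
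\end{proof}

\section{Quantization to all orders on $\R\times\C^2$}\label{sec:all}

In this section $d=2$, and we prove Theorem \ref{thm:GS}. Once $B$ is present, the obstruction groups are nonzero at infinitely many loop orders. We deal with them as follows.
\begin{enumerate}
\item The only obstruction class of degree at least three in $A$ occurs at two loops. It is cancelled by \eqref{eq:conic}.
\item The classes quadratic in $A$ are cancelled by changing the self-interaction of $B$ at the previous loop order.
\item The remaining anomaly involves only $B$, and it vanishes by \eqref{eq:WZ}.
\end{enumerate}

\subsection{Covariant Lagrangians}

Let $\lie s$ be simple and $\lie g=\lie s\oplus\C e$ with $\la e,e\ra=1$. We write a field as $A+Be$, and write $\Omega=\Omega_{\lie s}$.

Let $C^{r,s}_\ell$ be the space of $G\times SL_2(\C)$-invariant Lagrangians with constant coefficients and $2\ell$ derivatives, of degree $r$ in $A$ and $s$ in $B$. Put $C^n_\ell=\bigoplus_{r+s=n}C_\ell^{r,s}$. The differential $\delta$ raises $r$ by one, and we write $H^{r,s}_\ell$ for its cohomology. By $G$-invariance,
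\begin{equation}\label{eq:linear}
C^{1,s}_\ell=0 .
\end{equation}
An interaction $J$ is covariant when $J_\ell\in C^3_\ell$ for all $\ell$. A Laman graph with $2\ell+2$ cubic vertices has $3\ell+1$ edges, and hence four legs. So $\cA_\ell\in C^4_\ell$ for covariant $J$, by Lemma \ref{lem:cov}.

When $\lie s$ is a classical Lie algebra of $N\times N$ matrices, it is convenient to forget the relations among traces which hold for small $N$. For large $\nu$, the invariant multilinear forms of bounded order on $\lie{sl}_\nu$, $\lie{so}_\nu$ or $\lie{sp}_\nu$ have a basis consisting of products of traces. The resulting complex does not depend on $\nu$. We call it the \emph{stable complex}. It maps to the complex of $\lie s$ by restriction.

Contraction with the Casimir tensor takes products of traces to combinations of such products. It does so by formulas with coefficients in $\C[\nu^{\pm1}]$ which are valid for matrices of every size. Hence the BV bracket and $\cA$ are defined on the stable complex for every $\nu\neq0$, and for $\nu=N$ they commute with restriction. An identity between them which holds for all large sizes holds for all $\nu\neq0$. This applies to $d\cA_J(\cA(J))=0$, and therefore to \eqref{eq:WZ}.

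\emph{In the proof of existence we use the stable complex with $\nu=N$ when $\lie s$ is classical, and the actual complex when $\lie s$ is exceptional.}

For even $\ell\geq2$, let $\Psi_\ell\in C_\ell^{2,2}$ have symbol $\la x_1,x_2\ra\,p_{12}\,p_{34}^{\ell-1}$ on the arguments $(x_1,x_2,e,e)$. The following is proved in Appendix \ref{app}.

\begin{prop}\label{prop:coh}
In the stable complexes, and for exceptional $\lie s$:
\begin{enumerate}
\item $H^{4,0}_2$ is spanned by $\Omega$, and $H_\ell^{4,0}=0$ for $\ell\neq2$;
\item $H^{3,1}_\ell=0$ for $\ell\geq1$;
\item $H^{2,2}_\ell$ is spanned by $\Psi_\ell$ for even $\ell\geq2$, and is zero for odd $\ell$.
\end{enumerate}
\end{prop}

The cubic Lagrangians are easy to list. On $p_1+p_2+p_3=0$ the $SL_2(\C)$-invariants are the polynomials in $p_{12}$, and $p_{12}$ is alternating under $S_3$. So $K\in C^3_\ell$ has symbol $\phi(x_1,x_2,x_3)\,p_{12}^\ell$. Here $\phi$ is an invariant form on $\lie g$, symmetric for odd $\ell$ and alternating for even $\ell$. By \eqref{eq:bracket}, the symbol of $\delta K$ is
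\begin{equation}\label{eq:deltaK}
\sum_{\rm cyc}\Big(\phi([x_1,x_2],x_3,x_4)\,p_{34}^\ell+\phi([x_3,x_4],x_1,x_2)\,p_{12}^\ell\Big).
\end{equation}
For odd $\ell$, let $M_\ell\in C^{0,3}_\ell$ have symbol $p_{12}^\ell$. It is $\delta$-closed.

\subsection{Cancellation at two loops}

The general element $J_1\in C^3_1$ is given by a symmetric form $\phi$ with
\[
\phi|_{\lie s}=a\tau,\qquad\phi(e,x,y)=b\la x,y\ra,\qquad\phi(e,e,x)=0,\qquad\phi(e,e,e)=b'
\]
for $x,y\in\lie s$. The counterterm \eqref{eq:J1} is the case $b'=b$.

\begin{lem}\label{lem:two}
We have $\delta J_1=0$, and $\frac12\{J_1,J_1\}+\Theta$ is cohomologous to
\[
\Big(b^2-\frac{a^2}N-c\,\theta(\lie s)\Big)\Omega+b(b'-b)\Psi_2 .
\]
\end{lem}

\begin{proof}
Let $\phi_{kl}$ be the value of $\phi$ on $[x_k,x_l]$ and the other two arguments. Both $(\phi_{kl})$ and $(p_{kl})$ are skew $4\times4$ matrices with zero row sums. So they lie in the second exterior power of the same three-dimensional space. For $\ell=1$ the expression \eqref{eq:deltaK} is their exterior product, which vanishes. Thus $\delta J_1=0$. It follows that $\{J_1,J_1\}$ is closed, and $\Theta$ is closed by \eqref{eq:WZ}.

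Define a commutative product on $\lie g$ by $\la x_1\circ x_2,x_3\ra=\phi(x_1,x_2,x_3)$. The symbol of $\frac12\{J_1,J_1\}$ is
\[
\sum_{\rm cyc}\la x_1\circ x_2,x_3\circ x_4\ra\,p_{12}p_{34}.
\]
By the Pl\"ucker relation its $(3,1)$ and $(0,4)$ components vanish, and its $(2,2)$ component is $(bb'-b^2)\Psi_2$. On the Cartan subalgebra of $\lie s$ we have
\[
\la x_1\circ x_2,x_3\circ x_4\ra=a^2\tr(x_1x_2x_3x_4)+\Big(b^2-\frac{a^2}N\Big)\la x_1,x_2\ra\la x_3,x_4\ra .
\]
The first term is symmetric, so it drops out of the cyclic sum.

The Lagrangian $\Theta$ has type $(4,0)$. By Proposition \ref{prop:coh}(1), a class of this type is a multiple of $\Omega$. In rank at least two the multiple can be read off on the Cartan subalgebra. Corollary \ref{cor:d2} now gives the result in rank at least two. In the stable complex of type $A$ the coefficient of $\Omega$ is a Laurent polynomial in $\nu$. It equals $b^2-a^2/\nu-c\nu$ for all integers $\nu\geq3$, and hence also for $\nu=2$.
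\end{proof}

\subsection{Cancellation at higher loops}

We need two brackets, both of which involve only the contraction of a $B$ field. By \eqref{eq:bracket}, for even $\ell$
\begin{equation}\label{eq:M}
\{J_1,M_{\ell-1}\}^{2,2}=b\,\Psi_\ell .
\end{equation}
For $Z\in C^{0,4}_\ell$, the component $\{J_1,Z\}^{2,3}$ has symbol
\begin{equation}\label{eq:Z}
\pm\,b\,\la x_1,x_2\ra\,p_{12}\,Z(p_1+p_2,p_3,p_4,p_5).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:GS}]
\emph{Existence.} By Lemma \ref{lem:two} and \eqref{eq:conic}, we can choose $J_2$ so that $\cA(J)\equiv0$ modulo $\hbar^3$. Suppose that $J$ is covariant and $\cA(J)\equiv0$ modulo $\hbar^\ell$, where $\ell\geq3$. Then $\cA_\ell$ is closed, by \eqref{eq:WZ}.

If $b=0$, we omit $B$ throughout. Then $\cA_\ell$ has type $(4,0)$, so it is exact by Proposition \ref{prop:coh}(1). A change of $J_\ell$ removes it.

Suppose that $b\neq0$. If $\ell$ is even, add $k\hbar^{\ell-1}M_{\ell-1}$ to $J$, where $k\in\C$. The Lagrangian $M_{\ell-1}$ is closed and there are no one-loop anomaly integrals. So this does not change $\cA(J)$ modulo $\hbar^\ell$, and it adds $k\{J_1,M_{\ell-1}\}$ to $\cA_\ell$. By \eqref{eq:M} and Proposition \ref{prop:coh}(3), we can choose $k$ so that the class of $\cA_\ell^{2,2}$ is zero. If $\ell$ is odd, this class is already zero.

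By Proposition \ref{prop:coh} and \eqref{eq:linear}, all components of $\cA_\ell$ which involve $A$ are now exact. After a change of $J_\ell$ we may therefore assume that $\cA_\ell=Z\in C^{0,4}_\ell$.

The second identity in \eqref{eq:WZ} shows that $\{J_1,Z\}^{2,3}$ lies in $\delta C^{1,3}_{\ell+1}$. This space is zero by \eqref{eq:linear}. Since $b\neq0$, formula \eqref{eq:Z} gives $Z=0$. So $\cA(J)\equiv0$ modulo $\hbar^{\ell+1}$.

The step at order $\ell$ changes only $J_{\ell-1}$ and $J_\ell$. So the process converges to a covariant $J$ with $\cA(J)=0$. For classical $\lie s$ we restrict this solution from the stable complex to $\lie s$. By Proposition \ref{prop:QME}, $J[L]$ solves the quantum master equation.

\emph{Uniqueness.} We now work in the actual complex of $\lie s$. Suppose that two covariant solutions first differ at order $\ell\geq2$, by $K\in C^3_\ell$. Then $\delta K=0$.

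On $p_1+\dots+p_4=0$ the functions $p_{12},p_{13},p_{23}$ are algebraically independent, and
\[
p_{14}=-p_{12}-p_{13},\qquad p_{24}=p_{12}-p_{23},\qquad p_{34}=p_{13}+p_{23}.
\]
The squares of these six linear forms are linearly independent. Differentiating in a generic direction, we see that their $\ell$th powers are also independent. So \eqref{eq:deltaK} shows that the form defining $K$ vanishes whenever an argument lies in $[\lie g,\lie g]=\lie s$.

Hence $K=0$, unless $B$ is present, $\ell$ is odd and $K=kM_\ell$. In that case we compare the $(2,2)$ components of the equations at order $\ell+1$. By \eqref{eq:linear} and \eqref{eq:M} we get $kb\,\Psi_{\ell+1}=0$, so $k=0$. Thus $J_1$ determines $J$.

It remains to list the possible $J_1$ in the two cases of the last assertion. In rank at least two, $\Omega$ is not exact, and neither is $\Psi_2$. So Lemma \ref{lem:two} forces \eqref{eq:conic} and $b(b'-b)=0$.

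If $\lie s$ is not of type $A$, this gives $b'=b=\pm\sqrt{c\,\theta(\lie s)}$, and the two signs are exchanged by $B\mapsto-B$. For $\lie g=\lie{sl}_N$ with $N\geq3$ it gives $a=\pm N\sqrt{-c}$, and the two signs are exchanged by the outer automorphism. For $\lie g=\lie{sl}_2$ we have $\tau=0$, so $J_1=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implication $(1)\Rightarrow(2)$ is clear, and $(2)\Rightarrow(3)$ was proved in section \ref{sec:twoloop}. Suppose that $\dim\lie z\geq m$. Then $\lie g$ is an orthogonal sum of ideals of type $A$, ideals $\lie s_j\oplus\C$, and an abelian ideal.

The abelian theory is free. The other summands have solutions by Theorem \ref{thm:GS}, with $b=0$ in type $A$; rescaling the invariant form amounts to rescaling $\hbar$. Take $J$ to be the sum of these solutions. A connected graph then involves only one summand, so $\cA(J)=0$.
\end{proof}

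\begin{rmk}
In terms of $\Phi=\hbar bB$, the leading terms of $S/\hbar$ involving only $B$ form the Chern--Simons action of the Poisson Lie algebra of $\C^2$. When $a=0$ its coefficient is $1/(c\,\theta(\lie s)\hbar^3)$. For $M$-theory on $\C^3$, Gaiotto and Oh find this action with coefficient $1/\epsilon_1\epsilon_2\epsilon_3$, the equivariant volume \cite[\S2.6]{GO}. Dividing a factor $\C^2$ by a McKay group divides this volume by the order of the group. This suggests that $B$ is the supergravity field of $M$-theory on the corresponding singularity. The comparison is heuristic and is not used above.
\end{rmk}

\appendix

\section{Lie algebra cohomology background}\label{app}

In this appendix we prove Proposition \ref{prop:coh}.

\subsection{The classical series}

Let $R=\C[z_1,z_2]$ and $S=\C[\partial_1,\partial_2]$. Let $\mathsf K^r$ be the space of $G$-invariant alternating symbols on $\lie s$ which are polynomial in \emph{unconstrained} momenta $p_1,\dots,p_r$. The cohomology of $\mathsf K$ is the graded dual of $H_\bullet(\lie s\otimes R)$. Let $\mathsf F^s$ be the space of alternating polynomials in $s$ momenta.

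The ring $S$ acts on these spaces by the total momentum. For $r,s\geq1$ the modules $\mathsf K^r$ and $\mathsf F^s$ are graded direct summands of free modules, so they are free. We have
\[
\bigoplus_\ell C^{r,s}_\ell=\big((\mathsf K^r\otimes\mathsf F^s)\otimes_S\C\big)^{SL_2(\C)}.
\]

We use the following known results.

\begin{thm}[{Loday--Quillen, Tsygan, Loday--Procesi; see \cite[Ch.~10]{Lod}, \cite{LP}}]
Let $R$ be a commutative unital $\C$-algebra. The homology of $\lie{sl}_\infty\otimes R$ is the free graded-commutative Hopf algebra with primitive generators $HC_{n-1}(R)$ in degree $n\geq2$. The same holds for $\lie{so}_\infty$ and $\lie{sp}_\infty$, with cyclic homology replaced by its natural direct summand, skew-dihedral homology.
\end{thm}

In all three cases $H_2=HC_1(R)=\Omega^1_R/\dd R$ \cite{Kas}. For our ring $R$ we have $\Omega^1_R/\dd R\cong\Omega^2_R$, and $HC_n(R)=HC_n(\C)$ for $n\geq2$. Hence, in the stable complex,
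\[
H^\bullet(\mathsf K)=H^\bullet(\lie s_\infty)\otimes\Sym(E).
\]
Here $E$ is the free $S$-module generated by the $SL_2(\C)$-invariant $2$-cocycle $\eta=\la x_1,x_2\ra p_{12}$. In low degrees this gives
\begin{gather*}
H^2=E,\qquad H^3=\C\sigma_3,\qquad H^4=\Sym^2E,\\
H^5=\sigma_3E\oplus\C\sigma_5,\qquad H^6=\Sym^3E .
\end{gather*}
The classes $\sigma_3,\sigma_5$ contain no derivatives, and $\sigma_5$ occurs only in type $A$. They are killed by the $\partial_i$, since no nonzero class has exactly one derivative. The modules $\Sym^kE$ with $k\geq1$ are free.

For $s\geq1$ the functor $(-\otimes\mathsf F^s)\otimes_S\C$ is exact. So $H^{3,1}$ is spanned by $\int\sigma_3B$, which has no derivatives. This proves (2). Similarly $H^{2,2}=\eta\cdot(\mathsf F^2)^{SL_2(\C)}$, and $(\mathsf F^2)^{SL_2(\C)}$ is spanned by the odd powers of $p_{34}$. This proves (3).

For (1) we use the equivariant spectral sequence
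\[
\Tor_i^S(H^{n+i}(\mathsf K^{>0}),\C)\ \Longrightarrow\ H^n(\mathsf K^{>0}\otimes_S\C),\qquad0\leq i\leq2,
\]
with $n=4$. The term $\Tor_2(H^6,\C)$ is zero. The term $\Tor_1(H^5,\C)$ is zero or $\C^2\otimes\sigma_5$, so it has no invariants. The term $\Sym^2E\otimes_S\C$ consists of the even polynomials in a single momentum $p\in\C^2$, and the only invariants are the constants. They correspond to $\eta^2$, which is a multiple of $\Omega$. This proves (1).

\subsection{The exceptional Lie algebras}

A \emph{tree} with $k\geq2$ leaves is an expression $\la L(x_1,\dots,x_{k-1}),x_k\ra$, where $L$ is a multilinear Lie polynomial. A \emph{forest} is a formal product of trees in disjoint sets of variables. Using linear combinations of forests in place of invariant forms on $\lie s$, we obtain a complex $C_{\rm for}$. It maps to the complex of every $\lie s$, and it contains $\Omega$ and $\Psi_\ell$.

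\begin{lem}\label{lem:forest}
If $\lie s$ contains $\lie{sl}_3$, then $C^{r,s}_{\rm for}\to C^{r,s}(\lie s)$ is injective for $r\leq5$. If $\lie s$ is exceptional, it is bijective for $r\leq4$.
\end{lem}

\begin{proof}
For injectivity we may restrict to $\lie{sl}_3$. Consider a combination of forests which vanishes on $\lie{sl}_3$. The disconnected forests with at most five leaves are the permutations of
\[
\la x_1,x_2\ra\la x_3,x_4\ra\qquad\text{and}\qquad\la x_1,x_2\ra\la[x_3,x_4],x_5\ra .
\]
To isolate the coefficient of the first, take $x_1=x_2$ and $x_3=x_4$ to be an orthonormal pair in a Cartan subalgebra. To isolate the second, take $x_1=x_2=\operatorname{diag}(1,1,-2)$, and let $x_3,x_4,x_5$ be a basis of the $\lie{sl}_2$ which commutes with it. In each case all other forests vanish. So only trees remain.

A relation among trees is a multilinear Lie polynomial of degree at most four which vanishes on $\lie{sl}_3$, and hence on $\lie{gl}_3$. Expand it as an associative polynomial. Substituting the matrix units $E_{11},E_{12},E_{22},E_{23}$ in all orders isolates each coefficient; in lower degree, use an initial segment of this list. So the polynomial is zero.

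Every exceptional Lie algebra contains $\lie{sl}_3$. Its tensor square is a sum of five pairwise non-isomorphic irreducible representations, two of which are $\C$ and $\lie s$ \cite{Del}. So its spaces of invariant forms of orders $1,2,3,4$ have dimensions $0,1,1,5$. These are also the dimensions of the spaces of forests.
\end{proof}

Now let $\lie s$ be exceptional, and let $K\in C^{r,s}_\ell(\lie s)$ be closed, with $r+s=4$ and $r\geq2$. By Lemma \ref{lem:forest}, $K$ lifts uniquely to $C_{\rm for}$, and the lift is closed.

Map the lift to the stable orthogonal complex. There it is a multiple of the generator found in the previous subsection, if there is one, plus a coboundary $\delta K'$. The cochain $K'$ has degree at most three in $A$. All invariant forms of order at most three on a large orthogonal Lie algebra are forests. So $K'$ lies in $C_{\rm for}$. By injectivity the same identity holds in $C_{\rm for}$, and therefore for $\lie s$. This completes the proof of Proposition \ref{prop:coh}.

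\begin{thebibliography}{99}

\bibitem{BG} P.-H. Balduf and D. Gaiotto, \emph{Combinatorial proof of a non-renormalization theorem}, arXiv:2408.03192.

\bibitem{BH} P.-H. Balduf and S. Hu, \emph{The topological form is the Pfaffian form}, arXiv:2503.09558.

\bibitem{Bou} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, 1968.

\bibitem{BHP} F. Brown, S. Hu and E. Panzer, \emph{Unstable cohomology of $GL_{2n}(\Z)$ and the odd commutative graph complex}, arXiv:2406.12734.

\bibitem{BGKWY} K. Budzik, D. Gaiotto, J. Kulp, J. Wu and M. Yu, \emph{Feynman diagrams in four-dimensional holomorphic theories and the operatope}, arXiv:2207.14321.

\bibitem{CosBook} K. Costello, \emph{Renormalization and effective field theory}, Math. Surveys Monogr. 170, Amer. Math. Soc., 2011.

\bibitem{CosM} K. Costello, \emph{M-theory in the $\Omega$-background and 5-dimensional non-commutative gauge theory}, arXiv:1610.04144.

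\bibitem{CG} K. Costello and O. Gwilliam, \emph{Factorization algebras in quantum field theory, Vol.~2}, Cambridge Univ. Press, 2021.

\bibitem{CL} K. Costello and S. Li, \emph{Anomaly cancellation in the topological string}, arXiv:1905.09269.

\bibitem{Del} P. Deligne, \emph{La s\'erie exceptionnelle de groupes de Lie}, C. R. Acad. Sci. Paris S\'er. I \textbf{322} (1996), 321--326.

\bibitem{ESW} C. Elliott, P. Safronov and B. R. Williams, \emph{A taxonomy of twists of supersymmetric Yang--Mills theory}, arXiv:2002.10517.

\bibitem{EKR} P. Etingof, D. Kalinov and E. Rains, \emph{New realizations of deformed double current algebras and Deligne categories}, arXiv:2005.13604.

\bibitem{GKW} D. Gaiotto, J. Kulp and J. Wu, \emph{Higher operations in perturbation theory}, arXiv:2403.13049.

\bibitem{GO} D. Gaiotto and J. Oh, \emph{Aspects of $\Omega$-deformed M-theory}, arXiv:1907.06495.

\bibitem{GS} M. B. Green and J. H. Schwarz, \emph{Anomaly cancellations in supersymmetric $D=10$ gauge theory and superstring theory}, Phys. Lett. B \textbf{149} (1984), 117--122.

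\bibitem{GY} N. Guay and Y. Yang, \emph{On deformed double current algebras for simple Lie algebras}, arXiv:1608.02900.

\bibitem{GRW} O. Gwilliam, E. Rabinovich and B. R. Williams, \emph{Quantization of topological-holomorphic field theories: local aspects}, arXiv:2107.06734.

\bibitem{Kas} C. Kassel, \emph{K\"ahler differentials and coverings of complex simple Lie algebras extended over a commutative algebra}, J. Pure Appl. Algebra \textbf{34} (1984), 265--275.

\bibitem{Lod} J.-L. Loday, \emph{Cyclic homology}, 2nd ed., Grundlehren Math. Wiss. 301, Springer, 1998.

\bibitem{LP} J.-L. Loday and C. Procesi, \emph{Homology of symplectic and orthogonal algebras}, Adv. Math. \textbf{69} (1988), 93--108.

\bibitem{WW} M. Wang and B. R. Williams, \emph{On the renormalization and quantization of topological--holomorphic field theories}, arXiv:2407.08667.

\end{thebibliography}

\end{document}
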